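\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\newcommand\Z{{\mathbb Z}}
\newcommand\ZZ{{\widehat{\mathbb Z}}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\N{{\mathbb N}}
\newcommand\cS{{\mathscr S}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ssm{\smallsetminus}
\newcommand\sg{\sigma}
\newcommand\gm{\gamma}
\newcommand\Ld{\Lambda}
\newcommand\gen[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The restricted Magnus property for arbitrary\\ elements of profinite surface groups}
\author{Claude}
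\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a free group or a surface group, an element is determined by its normal closure up to conjugation and inversion. Boggi and Zalesskii proposed a substitute for this property in the pro-$\cS$ completion $G$ of an orientable surface group, in which the normal closures of all powers of the element are prescribed. They proved it for algebraically simple elements and left the general case open.

We settle the general case. For arbitrary $x,y\in G$, we have $\gen{x^n}^G=\gen{y^n}^G$ for all $n$ if and only if, for every prime $p$, the $p$-components of $x$ and $y$ generate conjugate subgroups. Thus the restricted Magnus property holds for all elements of a pro-$p$ surface group. We show that it fails as soon as $\cS$ involves two primes, although it still holds when $x$ belongs to the discrete group. The positive results follow from a theorem on compact sets of arbitrary elements. For finite sets, we extend this theorem to the profinite completions of all torsion-free hyperbolic virtually special groups.

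As applications, we prove omnipotence for arbitrary $p$-elements of these groups, and we show that the homology of $p$-coverings separates every curve which is not a power of a simple one from all simple closed curves at once.
\end{abstract}

\section{Introduction}
Throughout, $\Pi$ is the fundamental group of an oriented surface $S$ of finite type and negative Euler characteristic. So $\Pi$ is either a non-abelian free group of finite rank or the group of a closed surface of genus at least $2$.

\begin{definition}
By a \emph{class of finite groups} we mean a class $\cS$, not reduced to the trivial group, which is stable under subgroups, quotients and extensions. We write $\Ld$ for the set of primes $p$ with $\Z/p\in\cS$ and put $\ZZ^\cS=\prod_{p\in\Ld}\Z_p$. The pro-$\cS$ completion $\wh\Pi^\cS$ of $\Pi$ is called a \emph{pro-$\cS$ surface group}.
\end{definition}

Subgroups of profinite groups are understood to be closed, and homomorphisms to be continuous. For an element $x$ of a profinite group $G$, we write $\gen x$ for the subgroup and $\gen x^G$ for the normal subgroup which it generates. The \emph{$p$-component} $x_p$ is the projection of $x$ to the Sylow $p$-subgroup of $\gen x$, and $x$ is a \emph{$p$-element} if $x=x_p$. For $\sg\subset G$ and $n\in\N^+$, we write $\sg_n^G$ for the normal subgroup generated by the $n$-th powers of the elements of $\sg$.

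By theorems of Magnus \cite{Mag} and Bogopolski \cite{Bogo}, two elements of $\Pi$ with the same normal closure are conjugate up to inversion. Boggi and Zalesskii \cite{BZ} observed that nothing of this kind is true in $G=\wh\Pi^\cS$, and asked instead for the \emph{restricted Magnus property}:
\[
\gen{x^n}^G=\gen{y^n}^G\ \text{ for all }n\in\N^+\quad\Longrightarrow\quad
y\text{ is conjugate to }x^s\text{ for some }s\in(\ZZ^\cS)^\ast.
\]
Their main theorem (Theorem~1.5 in \cite{BZ}) concerns an \emph{algebraically simple} set $\sg$, that is, the image under an automorphism of $G$ of a set represented by disjoint, pairwise non-isotopic, essential simple closed curves. It says that an element which has finite order in every quotient $G/\sg_n^G$ is conjugate to a power of an element of $\sg$. The restricted Magnus property for algebraically simple $x$ follows. Using the work of Wise on one-relator groups with torsion, they also treated a single element of a discrete free group inside its full profinite completion (Theorem~1.2 in \cite{BZ}). They left open in which generality the property holds.

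Both proofs rest on the structure of the quotients of the discrete group by powers of the given elements. No such description is available for an arbitrary element of $G$, and we work with the homology of open subgroups instead. For a finitely generated profinite group $W$, let $H_1(W,\Z_p)$ be its maximal abelian pro-$p$ quotient, and let $H_1(W,\Q_p)$ and $H_1(W,\F_p)$ be obtained from it by extension of scalars. The following classes were already considered in \cite{scc}.

\begin{definition}\label{classes}
Fix a prime $p$ and an open subgroup $W$ of a finitely generated profinite group $G$. For $g\in G$, choose $m\in\N^+$ with $g^m\in W$ and let $[g]_W\in H_1(W,\Q_p)$ be the class of $g^m$ divided by $m$. This does not depend on $m$. For $\sg\subset G$, let $V_{W,\sg}$ be the subspace spanned by the classes $[g\gm g^{-1}]_W$, for $g\in G$ and $\gm\in\sg$.
\end{definition}

Our main result applies to every finite set $\sg$, with no hypothesis on its elements, and to many infinite sets.

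\begin{theorem}\label{main}
Let $G$ be a pro-$\cS$ surface group and $p\in\Ld$. Let $\sg\subset G$ be a subset such that the non-trivial $p$-components of its elements form a closed set, for instance any finite subset. For $y\in G$ with $y_p\neq1$, the following are equivalent:
\begin{enumerate}
\item $y_p$ has finite order in $G/\sg_n^G$, for all $n\in\N^+$;
\item $[y]_K\in V_{K,\sg}$, for all open normal subgroups $K$ of $G$;
\item there are $\gm\in\sg$, with $\gm_p\neq 1$, and $g\in G$ such that $\gen{g\gm_pg^{-1},y_p}$ is procyclic.
\end{enumerate}
\end{theorem}

The closedness hypothesis cannot be dropped (cf.\ Remark~\ref{closedness}). Theorem~\ref{main} treats one prime at a time, and this is unavoidable, as the following answer to the question of \cite{BZ} shows.

\begin{theorem}\label{magnus}
Let $G$ be a pro-$\cS$ surface group.
\begin{enumerate}
\item For arbitrary $x,y\in G$, we have $\gen{x^n}^G=\gen{y^n}^G$ for all $n\in\N^+$ if and only if the subgroups $\gen{x_p}$ and $\gen{y_p}$ are conjugate for every prime $p$.
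\item The restricted Magnus property holds for all $x,y\in G$ if and only if $\Ld$ consists of a single prime. If $|\Ld|\geq2$, it fails even for some $x,y$ whose $p$-components are non-trivial for all $p\in\Ld$.
\end{enumerate}
\end{theorem}

For elements which come from the discrete group, the primes can be put together again. A \emph{non-power} is a non-trivial element of $\Pi$ which is not a proper power in $\Pi$.

\begin{theorem}\label{abstract}
Let $G$ be a pro-$\cS$ surface group.
\begin{enumerate}
\item Let $\sg\subset G$ be a non-empty closed set, each element of which is the image of a non-power under some automorphism of $G$. If $y\in G$ has finite order in $G/\sg_n^G$ for all $n\in\N^+$, then $y$ is conjugate to $\gm^s$, for some $\gm\in\sg$ and $s\in\ZZ^\cS$.
\item The restricted Magnus property holds whenever $x$ lies in the $\operatorname{Aut}(G)$-orbit of an element of $\Pi$.
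\end{enumerate}
\end{theorem}

This contains Theorem~1.5 and Corollary~1.6 of \cite{BZ} for non-abelian $\Pi$. The curves need no longer be simple, disjoint or finite in number, and the automorphism may vary with the element. It also extends Theorem~1.2 of \cite{BZ} to closed surfaces and to all classes $\cS$. Proper powers have to be excluded in (i), since a root of an element of $\sg$ satisfies the hypothesis on $y$.

We give two applications. A discrete group is \emph{omnipotent} if the orders of finitely many independent elements can be prescribed in a finite quotient, up to a common factor. This is known for free groups \cite{Wise1}, surface groups \cite{Baj}, Fuchsian groups \cite{Wilton} and hyperbolic virtually special groups \cite{Wise2}; see also \cite{Shep}. In all these results the elements belong to the discrete group.

\begin{corollary}\label{omni}
Let $x_1,\ldots,x_h$ be non-trivial $p$-elements of a pro-$\cS$ surface group $G$, such that $\gen{x_i,gx_jg^{-1}}$ is not procyclic for $i\neq j$ and $g\in G$. Then there is an integer $e$ such that, for all $e_1,\ldots,e_h\geq e$, some finite quotient of $G$ gives each $x_i$ order exactly $p^{e_i}$.
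\end{corollary}

The second application uses an infinite set $\sg$. The elevations (i.e.\ the components of the preimages) of simple closed curves need not span the homology of a finite covering of $S$. This was shown by Koberda and Santharoubane \cite{KS1} with integral coefficients, and with rational coefficients by Malestein and Putman \cite{MP} for punctured surfaces and by Klukowski \cite{Klu} for closed ones. Moreover, by \cite{KS2}, a curve on a closed surface which is not a power of a simple one has infinite order in some linear representation in which all simple curves have finite order. We show that every such curve is already detected by the homology of a $p$-covering.

\begin{corollary}\label{curves}
Let $p$ be a prime and $y$ a closed curve on $S$ which is not homotopic to a power of a simple closed curve. Then there is a normal covering $S'\to S$, of degree a power of $p$, such that no elevation of $y$ lies in the subspace of $H_1(S',\Q)$ spanned by the elevations of all simple closed curves on $S$.
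\end{corollary}

Finally, the results on finite sets hold far beyond surfaces. A group is \emph{virtually special} if it has a subgroup of finite index which is the fundamental group of a compact special cube complex in the sense of \cite{HW}. Closed hyperbolic $3$-manifold groups are examples (cf.\ \S1 of \cite{WZ}).

\begin{theorem}\label{special}
Let $G$ be the profinite completion of a torsion-free hyperbolic virtually special group $\Gamma$. Then Theorems~\ref{main} and~\ref{abstract} hold in $G$ for finite sets $\sg$, with $\Gamma$ in place of $\Pi$ and $\cS$ the class of all finite groups. So do Theorem~\ref{magnus}(i) and Corollary~\ref{omni}.
\end{theorem}

We do not know whether infinite sets $\sg$ can be allowed here.

Theorem~\ref{main} is proved in \S\ref{proof}. There we first separate $y$ in homology from each conjugate of an element of $\sg$, and then from their whole span. The second step uses a construction of Malestein and Putman \cite{MP}. Theorem~\ref{magnus} and Corollary~\ref{omni} are proved in \S\ref{primes}, Theorem~\ref{abstract} and Corollary~\ref{curves} in \S\ref{discrete}, and Theorem~\ref{special} in \S\ref{trees}.

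\section{The proof of Theorem~\ref{main}}\label{proof}
Fix a prime $p$. We write $W^{(p)}$ for the maximal pro-$p$ quotient of a profinite group $W$, and $\Phi(Q)$ for the Frattini subgroup of a pro-$p$ group $Q$. Standard facts on profinite groups can be found in \cite{RZ}. The following properties are immediate from Definition~\ref{classes}.
\begin{itemize}
\item[(a)] The map $g\mapsto[g]_W$ is continuous, $[g]_W=[g_p]_W$, and $[g^k]_W=k[g]_W$ for $k\in\Z$.
\item[(b)] For $W'\leq W$, the natural map $H_1(W',\Q_p)\to H_1(W,\Q_p)$ sends $[g]_{W'}$ to $[g]_W$. So, if a linear relation between such classes fails in $W$, it fails in $W'$.
\item[(c)] If $K$ is open and normal in $G$, then $[hgh^{-1}]_K=h\cdot[g]_K$, for the natural action of $G/K$. In particular, $g$ fixes $[g]_K$.
\end{itemize}

Call a finitely generated profinite group $G$ \emph{admissible} if, for every open subgroup $W$, the group $W^{(p)}$ is either free pro-$p$ or the pro-$p$ completion of a closed orientable surface group of genus at least $2$. Then $H_1(W,\Z_p)$ is a free $\Z_p$-module of finite rank. Free pro-$p$ groups of finite rank are admissible. So is $\wh\Pi^\cS$ for $p\in\Ld$, because an open subgroup $W$ is the pro-$\cS$ completion of $\Pi\cap W$, and so $W^{(p)}$ is the pro-$p$ completion of $\Pi\cap W$.

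\begin{lemma}\label{frattini}
Let $Q$ be a pro-$p$ subgroup of an admissible group $G$, and let $x_1,\ldots,x_r\in Q$ be linearly independent in $Q/\Phi(Q)$. Then they are linearly independent in $H_1(W,\F_p)$, for some open subgroup $W\supseteq Q$. Moreover, $[x_1]_{W'},\ldots,[x_r]_{W'}$ are linearly independent over $\Q_p$, for all open $W'\leq W$.
\end{lemma}

\begin{proof}
The first claim holds because every homomorphism $Q\to\F_p$ extends to an open subgroup containing $Q$. The $x_i$ then give part of a basis of the free module $H_1(W,\Z_p)$, and the second claim follows from (b).
\end{proof}

In particular, a non-trivial $p$-element $x$ has $[x]_W\neq0$ for all sufficiently small $W$, and hence has infinite order.

\begin{lemma}\label{pair}
Let $x,y$ be non-trivial $p$-elements of an admissible group $G$, such that $[x]_W\in\Q_p[y]_W$ for all open subgroups $W$. Then $\gen{hxh^{-1},y}$ is procyclic, for some $h\in G$.
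\end{lemma}

\begin{proof}
Let $H=\gen{x,y}$. By Sylow's theorem, there is $h\in H$ such that $Q=\gen{hxh^{-1},y}$ is a pro-$p$ group. Let $K$ be any open normal subgroup of $G$. By (c), the class $[x]_K$ is fixed by $x$. Being a multiple of $[y]_K$, it is also fixed by $y$. It is therefore fixed by $H$, so
\[[hxh^{-1}]_K=[x]_K\in\Q_p[y]_K.\]
By Lemma~\ref{frattini}, the two generators of $Q$ are linearly dependent in $Q/\Phi(Q)$. Hence $Q$ is procyclic.
\end{proof}

The representation of the group $E$ in the next proof is due to Malestein and Putman \cite{MP}; its description through the Magnus embedding is due to Klukowski \cite{Klu}. We include the short argument.

\begin{lemma}\label{affine}
Let $F$ be a free pro-$p$ group of finite rank and $y\in F\ssm\Phi(F)$. There are a finite $p$-group $E$, a $\Z_p[E]$-module $M$ which is free of finite rank over $\Z_p$, and a homomorphism $\rho\colon F\to M\rtimes E$, such that $\rho(y)$ has infinite order and $\rho(x)$ has finite order for all $x\notin\gen y\Phi(F)$.
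\end{lemma}

\begin{proof}
Complete $y$ to a basis $y,a_1,\ldots,a_r$ of $F$. The case $r=0$ is clear, so let $r\geq1$. The polynomial
\[\sum_{i=1}^r t_i\prod_{j<i}(1-t_j^{p-1})\]
sends a non-zero vector of $\F_p^r$ to its first non-zero coordinate. Its monomials have degree congruent to $1$ modulo $p-1$. Let $q$ be a power of $p$ larger than all these degrees, and multiply each monomial of the $i$-th summand by the power of $t_i^{p-1}$ which makes its degree $q$. This does not change the function on $\F_p^r$. We obtain a homogeneous polynomial $f$ of degree $q$ with no zero in $\F_p^r\ssm\{0\}$.

Let $B=\bigoplus_{k=0}^qB_k$ be the quotient of the free associative $\F_p$-algebra on $T_1,\ldots,T_r$ by the words of length greater than $q$. The elements with constant term $1$ form a finite $p$-group $E$, in which $Z=1+B_q$ is central. Define a linear form $\lambda\colon B_q\to\F_p$ on words as follows: $\lambda(T_{i_1}\cdots T_{i_q})$ is the coefficient of $t_{i_1}\cdots t_{i_q}$ in $f$ if $i_1\leq\ldots\leq i_q$, and is zero otherwise. Then
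\[\lambda\big((t_1T_1+\ldots+t_rT_r)^q\big)=f(t_1,\ldots,t_r).\]
Let $\zeta$ be a primitive $p$-th root of unity. Let $1+b\in Z$ act on $\Z_p[\zeta]$ as multiplication by $\zeta^{\lambda(b)}$, and let $M$ be the induced $E$-module. Since $Z$ is central, $1+b$ acts on all of $M$ as the scalar $\zeta^{\lambda(b)}$.

Choose $v_0\in M\ssm\{0\}$ and define $\rho(y)=(v_0,1)$ and $\rho(a_i)=(0,1+T_i)$. Clearly $\rho(y)$ has infinite order. Let $x\notin\gen y\Phi(F)$ and write $\rho(x)=(v,\epsilon)$. Then $\epsilon=1+\sum t_iT_i$ modulo terms of higher degree, where $t=(t_1,\ldots,t_r)\neq0$. Hence $\epsilon^q=1+(\sum t_iT_i)^q$ acts on $M$ as the scalar $\zeta^{f(t)}\neq1$, and so $\epsilon$ fixes no non-zero vector. If $k$ is the order of $\epsilon$, the vector $v+\epsilon v+\ldots+\epsilon^{k-1}v$ is fixed by $\epsilon$. It is therefore zero, which means that $\rho(x)^k=1$.
\end{proof}

We can now pass from one element at a time to the span of a compact set.

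\begin{proposition}\label{span}
Let $y$ be a non-trivial $p$-element of an admissible group $G$ and $C$ a closed subset of $G$. Suppose that, for every $x\in C$, there is an open subgroup $W$ with $[x]_W\notin\Q_p[y]_W$. Then, for some open normal subgroup $K$ of $G$, the class $[y]_K$ is not in the span of $\{[x]_K\}_{x\in C}$.
\end{proposition}

\begin{proof}
The condition $[x]_W\notin\Q_p[y]_W$ is open in $x$ and passes to smaller $W$. By compactness, a single $W$ works for all $x\in C$. Replace $y$ by a positive power which lies in $W$. By Lemma~\ref{frattini}, we can shrink $W$, keeping $y$ inside, so that $y$ is non-zero in $H_1(W,\F_p)$. Finally, replace $C$ by $\{x^m\}_{x\in C}$, for a suitable $m\in\N^+$, so that $C\subset W$. By (a), these replacements affect neither the hypothesis nor the conclusion.

Let $e_1,\ldots,e_d$ be a basis of $H_1(W,\Z_p)$ in which $e_1$ is the class of $y$, and let $A$ be the submodule generated by $e_2,\ldots,e_d$. The projection of $C$ to $A$ is compact and does not contain $0$. So it is disjoint from $p^kA$, for some $k\geq1$. Put
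\[L=\Z_pe_1\oplus p^kA.\]
Let $U$ be the preimage of $L$ in $W$, a normal subgroup of index $p^{k(d-1)}$, and let $\theta\colon U\to L/pL$ be the natural map. Then $y\in U$ and $\theta(y)\neq0$. If $x\in C$ projects into $p^jA\ssm p^{j+1}A$, then $j<k$, and the element $x'=x^{p^{k-j}}$ belongs to $U$ and projects into $p^kA\ssm p^{k+1}A$. Thus
\begin{equation}\label{modp}
\theta(x')\notin\F_p\,\theta(y),\qquad\text{for all }x\in C.
\end{equation}

We claim that $\theta$ factors through a homomorphism $\varphi$ from $U$ onto a free pro-$p$ group $F$. Since $W/U$ is a $p$-group, $U^{(p)}$ is the image of $U$ in $W^{(p)}$. If $W^{(p)}$ is free, we take $F=U^{(p)}$.

Otherwise, $W^{(p)}$ is the pro-$p$ completion of the group of a closed surface $S_0$, so that $d\geq4$, and $U^{(p)}$ corresponds to a covering $\pi\colon S_1\to S_0$ of degree $p^{k(d-1)}$. Let $e_1^\ast,\ldots,e_d^\ast\in H^1(S_0,\Z_p)$ be the dual basis. The coordinates of $\theta$ are the reductions modulo $p$ of the classes
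\[u_1=\pi^\ast e_1^\ast,\qquad u_i=p^{-k}\pi^\ast e_i^\ast\quad(2\leq i\leq d)\]
of $H^1(S_1,\Z_p)$. Pulling back multiplies the cup product pairing by the degree. Therefore
\[(u_i\cup u_j)[S_1]\in p^{k(d-1)-2k}\Z_p\subseteq p\Z_p,\]
and the coordinates of $\theta$ lie in a Lagrangian subspace of $H^1(S_1,\F_p)$. The mapping class group of $S_1$ surjects onto the symplectic group over $\F_p$, which is transitive on Lagrangian subspaces. So there are standard generators $\alpha_i,\beta_i$ of $\pi_1(S_1)$ such that $\theta(\beta_i)=0$ for all $i$. The quotient $F$ of $U^{(p)}$ by the normal closure of the $\beta_i$ is free on the $\alpha_i$, and the claim follows.

As $\theta$ factors through $F/\Phi(F)$, we have $\varphi(y)\notin\Phi(F)$, and \eqref{modp} gives $\varphi(x')\notin\gen{\varphi(y)}\Phi(F)$ for all $x\in C$. Composing $\varphi$ with the homomorphism of Lemma~\ref{affine}, we get a homomorphism $\psi\colon U\to M\rtimes E$ such that $\psi(y)$ has infinite order and every $x\in C$ has a positive power in $\ker\psi$. Let $K$ be an open normal subgroup of $G$ contained in $\psi^{-1}(M)$. Then $\psi$ induces a linear map $H_1(K,\Q_p)\to M\otimes\Q_p$ which kills $[x]_K$ for all $x\in C$, but does not kill $[y]_K$.
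\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii)$\Rightarrow$(i). A non-trivial subgroup of a procyclic pro-$p$ group is open. So $y_p^k\in\gen{g\gm_pg^{-1}}$ for some $k\in\N^+$, and then $y_p^{kn}\in\sg_n^G$.

(i)$\Rightarrow$(ii). Suppose that $[y]_K\notin V_{K,\sg}$ and put
\begin{equation}\label{R}
R=\ker\big(K\to H_1(K,\Q_p)/V_{K,\sg}\big).
\end{equation}
By (c), this is a normal subgroup of $G$, and $K/R$ is a free $\Z_p$-module of finite rank. For $n=[G:K]$, we have $\gm^n\in R$ for all $\gm\in\sg$, while $y_p^n\in K\ssm R$. So $y_p$ has infinite order in $G/R$, which is a quotient of $G/\sg_n^G$.

(ii)$\Rightarrow$(iii). Let $C$ be the set of all conjugates of the non-trivial $p$-components of the elements of $\sg$. It is compact and, by (a), the classes $[x]_K$, for $x\in C$, span $V_{K,\sg}$. If (iii) fails, Lemma~\ref{pair} shows that $y_p$ and $C$ satisfy the hypothesis of Proposition~\ref{span}. Then (ii) fails as well.
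\end{proof}

The first two implications hold in every finitely generated profinite group.

\begin{remark}\label{closedness}
It is not enough to assume that $\sg$ itself is closed. In the free pro-$p$ group $G$ on $a,b$, consider the closed set $\sg=\{1,b\}\cup\{(ab^{p^k})^{p^k}\}_{k\geq1}$. In $G/\sg_n^G$, we have $b^{p^k}=1$ for large $k$, and so $a$ has finite order. However, (iii) fails for $y=a$, as one sees in the abelianization.
\end{remark}

\section{The restricted Magnus property, prime by prime}\label{primes}

\begin{proof}[Proof of Theorem~\ref{magnus}]
(i) A normal subgroup is the intersection of the open normal subgroups which contain it. So $\gen{x^n}^G=\gen{y^n}^G$ for all $n$ if and only if $x$ and $y$ have the same order in every finite quotient of $G$. This happens if and only if the same is true of $x_p$ and $y_p$, for every $p$. It is certainly the case if $\gen{x_p}$ and $\gen{y_p}$ are conjugate for every $p$.

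Conversely, suppose that the normal closures agree and fix $p$. If one of $x_p,y_p$ is trivial, so is the other. Otherwise, Theorem~\ref{main} with $\sg=\{x\}$ allows us to assume, after conjugating $x$, that $\gen{x_p,y_p}$ is procyclic. Then one of the groups $\gen{x_p}$ and $\gen{y_p}$ contains the other. Their images in every finite quotient of $G$ have the same order, so they are equal.

(ii) If $\Ld=\{p\}$, every element is a $p$-element, and the restricted Magnus property follows from (i). Suppose then that $\Ld$ contains two distinct primes $p$ and $q$. Let $A$ be the free pro-$q$ group on $a_1,\ldots,a_p$ and $B$ the free pro-$p$ group on $z,t$. Let $B$ act on $A$ so that $z$ acts trivially and $ta_it^{-1}=a_{i+1}$, with indices modulo $p$. Let $w$ be a generator of $N=\prod_{\ell\in\Ld\ssm\{p,q\}}\Z_\ell$, and put
\[P=(A\rtimes B)\times N,\qquad x=a_1zw,\qquad y=a_2zw.\]
The three factors of $x$ commute and have pairwise coprime orders, and the same holds for $y$. Thus $x_q=a_1$ and $y_q=a_2$ are conjugate, $x_\ell=y_\ell\neq1$ for all other $\ell\in\Ld$, and $P$ is generated by $x$ and $t$.

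The group $P$ is prosolvable and involves only primes of $\Ld$, so it is a pro-$\cS$ group. As $\Pi$ surjects onto a free group of rank $2$, there is an epimorphism $G\to P$. For each prime $\ell$, the Sylow $\ell$-subgroups of $P$ are free pro-$\ell$ groups. Hence $P$ is projective and this epimorphism splits. We may therefore regard $P$ as a retract of $G$. By (i), we have $\gen{x^n}^G=\gen{y^n}^G$ for all $n$.

There is a homomorphism from $P$, and hence from $G$, to the wreath product
\[(\Z/p\times\Z/q)^p\rtimes\Z/p,\]
which sends $a_i$ to $(0,1)$ in the $i$-th coordinate, $z$ to $(1,0)$ in the first coordinate, $t$ to the cyclic shift and $w$ to the identity. Every conjugate of a power of $x$ maps to an element of the base group with at most one non-zero coordinate. The image of $y$ has two non-zero coordinates. So $y$ is not conjugate in $G$ to any power of $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{omni}]
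For each $i$, condition (iii) of Theorem~\ref{main} fails for $y=x_i$ and $\sg=\{x_j\}_{j\neq i}$. So (ii) fails for some $K_i$. Define $R_i$ by \eqref{R} and put $L_i=K_i/R_i$. Choose $e$ such that $p^e\geq[G:K_i]$ for all $i$.

In $G/R_i$, the order of $x_j$, for $j\neq i$, divides $p^e$. Let $p^a\leq p^e$ be the order of $x_i$ in $G/K_i$. Then $x_i^{p^a}$ is a non-zero element of the free $\Z_p$-module $L_i$. As $c\geq0$ varies, its order in $L_i/p^cL_i$ takes all the values $1,p,p^2,\ldots$. So, for a suitable $c$, the element $x_i$ has order $p^{e_i}$ in the finite group $G_i=(G/R_i)/p^cL_i$. The image of $G$ in $G_1\times\ldots\times G_h$ is the required quotient.
\end{proof}

\section{Elements of the discrete group}\label{discrete}
To put the primes together, we need to know centralizers. We use the fact that free groups and orientable surface groups are \emph{conjugacy $p$-separable}: two elements which are conjugate in the pro-$p$ completion are conjugate in the group (cf.\ \cite{Paris} and \cite{scc}). The argument which derives centralizers from conjugacy separability is a variant of one of Minasyan \cite{Min}. For simple elements, compare Proposition~3.6 of \cite{BZ}.

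\begin{proposition}\label{centralizer}
Let $\gm\in\Pi$ be a non-power and $G=\wh\Pi^\cS$. Then $\gm_p\neq1$ for all $p\in\Ld$, and the centralizer in $G$ of every non-trivial element of $\gen\gm$ is $\gen\gm$.
\end{proposition}

\begin{proof}
The elements $\gm$ and $\gm_p$ have the same image in $G^{(p)}$, and $\Pi$ embeds in this group. So $\gm_p\neq1$.

Suppose that $c\in G$ centralizes a non-trivial $z\in\gen\gm$, and choose $p$ with $z_p\neq1$. Then $c$ centralizes $z_p$, and hence $\gm_p^{p^a}$ for some $a\geq0$. Let $K$ be an open normal subgroup of $G$ and put $m=p^a[G:K]$. Since $\Pi$ is dense, there is $k\in K$ such that $g=kc\in\Pi$.

The elements $\gm^m$ and $g\gm^mg^{-1}$ belong to the surface group $\Pi\cap K$. Their $p$-components are $\gm_p^m$ and $k\gm_p^mk^{-1}$. So they are conjugate in $K^{(p)}$, which is the pro-$p$ completion of $\Pi\cap K$. Therefore $g\gm^mg^{-1}=u\gm^mu^{-1}$, for some $u\in\Pi\cap K$. The centralizer of $\gm^m$ in $\Pi$ is $\gm^\Z$, so $u^{-1}g\in\gm^\Z$ and $c\in K\gen\gm$. As $K$ is arbitrary, $c\in\gen\gm$.
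\end{proof}

\begin{proof}[Proof of Theorem~\ref{abstract}]
(i) We may assume that $y\neq1$, and we choose $p$ with $y_p\neq1$. The conclusions of Proposition~\ref{centralizer} are invariant under automorphisms of $G$, so they hold for every $\gm\in\sg$. In particular, $\{\gm_p\}_{\gm\in\sg}$ is a compact set of non-trivial elements. By Theorem~\ref{main}, after conjugating $y$, there is $\gm\in\sg$ such that $\gen{\gm_p,y_p}$ is procyclic. Then $\gen{\gm_p}\cap\gen{y_p}\neq1$. Thus $y$ centralizes a non-trivial element of $\gen\gm$, and so $y\in\gen\gm$.

(ii) We may assume that $x$ is a non-trivial element of $\Pi$, and so a power of a non-power $\gm$. If $\gen{x^n}^G=\gen{y^n}^G$, then $y^n\in\gen{\gm^n}^G$. By (i), we may therefore assume that $y\in\gen\gm$. Now $x$ and $y$ lie in one procyclic group and have the same order in every finite quotient of $G$. Hence $\gen x=\gen y$, that is, $y=x^s$ for a unit $s$.
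\end{proof}

For the next proof, we recall Corollary~2.4 of \cite{scc}. A non-power closed curve on $S$ is homotopic to a simple one if and only if, in every normal covering of $p$-power degree, its elevations span a totally isotropic subspace for the intersection form.

\begin{proof}[Proof of Corollary~\ref{curves}]
Let $G$ be the pro-$p$ completion of $\Pi$, and regard $y$ as a non-trivial element of $\Pi$. Let $\sg_0$ be the set of non-trivial elements of $\Pi$ which are freely homotopic to simple closed curves, and let $\sg$ be its closure in $G$. The set $\sg_0$ meets only finitely many $\operatorname{Aut}(\Pi)$-orbits, so it is disjoint from some open characteristic subgroup of $G$. Thus $\sg$ is a closed, conjugation invariant set of non-trivial $p$-elements, and Theorem~\ref{main} applies to it.

For an open normal subgroup $K$ of $G$, let $S_K\to S$ be the corresponding covering, so that $H_1(K,\Q_p)=H_1(S_K,\Q)\otimes\Q_p$. For $x\in\Pi$, the space $V_{K,\{x\}}$ is spanned by the elevations of $x$. The elevations of a simple closed curve are simple and disjoint. So $V_{K,\{x\}}$ is totally isotropic for all $x\in\sg_0$ and, by continuity, for all $x\in\sg$.

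If condition (iii) of Theorem~\ref{main} held, a positive power of $y$ would lie in $\gen x$, for some $x\in\sg$. Then $V_{K,\{y\}}\subseteq V_{K,\{x\}}$ would be totally isotropic for all $K$. By the criterion above, the non-power root of $y$ would be simple, contrary to the hypothesis. Hence $[y]_K\notin V_{K,\sg}$ for some $K$. The space $V_{K,\sg}$ is invariant under the covering group, which permutes the elevations of $y$ transitively. So we can take $S'=S_K$.
\end{proof}

\section{Hyperbolic virtually special groups}\label{trees}
For the groups of Theorem~\ref{special}, we replace the homology of open subgroups by that of their free quotients coming from an action on a profinite tree $T$. For a profinite group $H$ acting on $T$, let $\wt H$ be the normal subgroup generated by the vertex stabilizers. We use the following facts (cf.\ \S2 of \cite{ZM} and \S4.1 of \cite{Ribes}).
\begin{itemize}
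\item[(T1)] The quotient $T/\wt H$ is a profinite tree, on which $H/\wt H$ acts freely. Hence $H/\wt H$ is projective, and $F_H:=(H/\wt H)^{(p)}$ is a free pro-$p$ group.
\item[(T2)] The fixed point set of $H$ is empty or a subtree. It is non-empty if $H$ is finite.
\end{itemize}
An element is \emph{hyperbolic} if it fixes no vertex. The action is \emph{acylindrical} if no non-trivial element fixes two distinct edges.

\begin{proposition}\label{acylindrical}
Let a finitely generated profinite group $G$ act acylindrically on a profinite tree $T$, and let $y\in G$ be a hyperbolic $p$-element. Let $C$ be a finite union of conjugacy classes of $p$-elements, such that $\gen{x,y}$ is not procyclic for any $x\in C$. Then, for some open subgroup $K$, the class $[y]_K$ is not in the span of $\{[x]_K\}_{x\in C}$.
\end{proposition}

\begin{proof}
For $W$ open and $g\in G$, let $\{g\}_W$ be the image of $[g]_W$ in $H_1(F_W,\Q_p)$. These classes satisfy (a), (b) and (c) of \S\ref{proof}. They also satisfy the analogue of Lemma~\ref{frattini}:
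\begin{itemize}
\item[$(\ast)$] if elements $x_i$ of a subgroup $H$ are linearly independent in $F_H/\Phi(F_H)$, then the classes $\{x_i\}_W$ are linearly independent for all sufficiently small $W$.
\end{itemize}
Indeed, let $\chi\colon H\to\F_p$ vanish on $\wt H$, and extend it to an open subgroup $W_0\supseteq H$. For open $W$ with $H\leq W\leq W_0$, consider the compact set of pairs $(w,v)$, with $w\in W$ and $v$ a vertex, such that $wv=v$ and $\chi(w)\neq0$. These sets have empty intersection, so one of them is empty, and then $\chi$ factors through $F_W$. Since $H_1(F_W,\Z_p)$ is torsion-free, $(\ast)$ follows as in Lemma~\ref{frattini}.

If a $p$-element $x$ is hyperbolic, then $\gen x$ acts freely. Otherwise, an open subgroup of $\gen x$ would have a non-empty fixed subtree, in which $x$ would fix a vertex by (T2). So $F_{\gen x}=\gen x$, and $(\ast)$ gives $\{x\}_W\neq0$ for small $W$.

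\smallskip
\emph{Claim. For every hyperbolic $x\in C$, there is $W$ with $\{x\}_W\notin\Q_p\{y\}_W$.}
\smallskip

Suppose that there is no such $W$. As in the proof of Lemma~\ref{pair}, we can replace $x$ by a conjugate with the same classes, in such a way that $Q=\gen{x,y}$ is a pro-$p$ group. We show that $Q$ is procyclic, which is a contradiction.

Let $K$ be an open normal subgroup of $G$, so small that $\{x\}_K$ and $\{y\}_K$ are non-zero. Put $P=Q\cap K$ and $m=[G:K]$. The images $\bar x,\bar y$ of $x^m,y^m$ in the free pro-$p$ group $F_P=P/\wt P$ are non-trivial. Let $H$ be the preimage of $\gen{\bar x,\bar y}$ in $P$. It contains all vertex stabilizers of $P$, so $\wt H=\wt P$ and $F_H=\gen{\bar x,\bar y}$. By $(\ast)$, this group is procyclic.

Hence $\gen{\bar x}\cap\gen{\bar y}$ is a non-trivial subgroup of $F_P$. It commutes with the images of $x$ and $y$, so it is central in $Q/\wt P$. A free pro-$p$ group with non-trivial centre is isomorphic to $\Z_p$. Therefore $F_P\cong\Z_p$ and the centre of $Q/\wt P$ is open. By Schur's theorem, the commutator subgroup $D$ of $Q$ has finite image in $Q/\wt P$. By (T1) and (T2), it fixes a vertex of $T/\wt P$, and hence one of $T/K$. This holds for all small $K$ and $T=\varprojlim T/K$, so $D$ fixes a vertex of $T$.

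Now, a normal subgroup $N$ of $Q$ which fixes a vertex is trivial. Indeed, its fixed subtree is invariant under the hyperbolic element $y$. So it is not a single vertex, and it contains an edge $e$. Then $N$ fixes the two distinct edges $e$ and $ye$, whence $N=1$. It follows that $D=1$. Thus $Q$ is abelian, its vertex stabilizers are normal, and they are trivial too. So $Q=F_Q$ is an abelian free pro-$p$ group, and is procyclic. This proves the claim.

\smallskip
The set $C'$ of hyperbolic elements of $C$ is a finite union of conjugacy classes, hence compact. So there is a single $W$ such that $\{y\}_W\neq0$ and $\{x\}_W\notin\Q_p\{y\}_W$ for all $x\in C'$. Choose $m\in\N^+$ such that $g^m\in W$ for all $g\in G$. Apply Proposition~\ref{span} to the free pro-$p$ group $F_W$, the image of $y^m$ and the image of $\{x^m\}_{x\in C'}$. Let $K$ be the preimage in $W$ of the resulting open subgroup $\bar K$ of $F_W$. In $H_1(\bar K,\Q_p)$, the image of $[y]_K$ is not in the span of the images of $[x]_K$, for $x\in C'$. For $x\in C\ssm C'$, we have $x^m\in\wt W$, and so $[x]_K$ maps to zero. Hence $K$ has the required property.
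\end{proof}

Now let $\Gamma$ be a torsion-free hyperbolic virtually special group and $G=\wh\Gamma$. We use the following results.
\begin{itemize}
\item[(S1)] Quasiconvex subgroups of $\Gamma$ are separable \cite{HW}. Each of them is malnormal in some subgroup of finite index (\cite{HrW}; cf.\ Theorem~1.6 and Lemma~1.7 in \cite{WZ}).
\item[(S2)] The closure in $G$ of a malnormal quasiconvex subgroup of $\Gamma$ is malnormal (Theorem~3.3 and Corollary~3.4 in \cite{WZ}).
\item[(S3)] The group $G$ is torsion-free, and its finitely generated pro-$p$ subgroups are free pro-$p$ (Proposition~3.2 and Theorem~F in \cite{WZ}).
\end{itemize}

\begin{lemma}\label{hyperbolic}
There is an open normal subgroup $U$ of $G$ such that every non-trivial $y\in U$ is hyperbolic for some acylindrical action of $U$ on a profinite tree.
\end{lemma}

\begin{proof}
Let $\Gamma_0=\pi_1(X)$ be a subgroup of finite index in $\Gamma$, with $X$ a compact special cube complex. There are finitely many hyperplanes in $X$, and their fundamental groups are quasiconvex. By (S1), after passing to a finite covering of $X$, we may assume that $\Gamma_0$ is normal in $\Gamma$ and that all these groups are malnormal in $\Gamma_0$. Let $U=\wh\Gamma_0$.

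Let $I$ be the set of hyperplanes of $X$. They are embedded and two-sided. Cutting along $h\in I$ splits $\Gamma_0$ as a graph of groups with one edge and with quasiconvex vertex and edge groups. By (S1), all subgroups of finite index of these groups are separable in $\Gamma_0$. So the splitting passes to the profinite completion, and $U$ acts on the associated profinite tree $T_h$ (cf.\ Chapter~6 of \cite{Ribes}). Its vertex stabilizers are the conjugates of the closures of the vertex groups, and its edges are the cosets of the closure of $\pi_1(h)$. By (S2), applied to $\Gamma_0$, this action is acylindrical.

By \cite{HW}, the group $\Gamma_0$ embeds as a virtual retract in a right-angled Artin group $A$ with set of generators $I$, by the map which sends each edge of $X$ to its dual hyperplane. Thus $U$ embeds in $\wh A$. For $J\subseteq I$, let $\wh A_J$ be the subgroup of $\wh A$ generated by $J$, and let $r_J\colon\wh A\to\wh A_J$ be the retraction which kills the other generators.

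Suppose that $y\in U$ fixes a vertex of $T_h$ for every $h\in I$. The vertex groups of the splitting along $h$ are carried by subcomplexes with no edge dual to $h$. So $y$ is conjugate in $\wh A$ into $\wh A_{I\ssm\{h\}}$, for every $h$. If a conjugate of $y$ lies in $\wh A_J$ and $h\in J$, then applying $r_J$ shows that a conjugate of $y$ lies in $\wh A_{J\ssm\{h\}}$. By descending induction on $J$, we get $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
In Theorem~\ref{main}, only (ii)$\Rightarrow$(iii) requires a new proof. Let $\sg$ be finite, and suppose that (iii) fails. We may replace $y$ by $y_p$. Let $C$ be the set of conjugates of the non-trivial $p$-components of the elements of $\sg$.

First, $\gen x\cap\gen y=1$ for all $x\in C$. For suppose that $z\neq1$ lies in this intersection. By Sylow's theorem in the centralizer of $z$, there is $h$ centralizing $z$ such that $\gen{hxh^{-1},y}$ is a pro-$p$ group. By (S3) this group is free, and $z$ lies in its centre. So it is procyclic and (iii) holds, a contradiction.

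Let $U$ be as in Lemma~\ref{hyperbolic} and put $m=[G:U]$. As $G$ is torsion-free, $y^m\neq1$. So $y^m$ is hyperbolic for some acylindrical action of $U$. The set $\{x^m\}_{x\in C}$ is a finite union of conjugacy classes of $U$. Its elements are non-trivial and, by the previous paragraph, none of them generates a procyclic group together with $y^m$. Proposition~\ref{acylindrical} gives an open subgroup $K$ with $[y]_K\notin V_{K,\sg}$. By (b), the same holds for any open normal subgroup of $G$ contained in $K$, and so (ii) fails.

The proofs of Theorem~\ref{magnus}(i) and Corollary~\ref{omni} use only Theorem~\ref{main} for finite sets, so they apply unchanged. For finite $\sg$, the proof of Theorem~\ref{abstract} needs, in addition, only the statement on centralizers in Proposition~\ref{centralizer}. This follows from (S2), since a maximal cyclic subgroup of a torsion-free hyperbolic group is quasiconvex and malnormal.
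\end{proof}

\end{document}
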